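# The inverse-logarithmic compaction law of frustrated lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compaction of a pile of height $H$, shaken at amplitude $\Gamma$, in the two-dimensional Ising Frustrated Lattice Gas (IFLG) and Tetris models. For arbitrary bonds and arbitrary initial packings, we prove that the bulk density at time $t$ falls short of close packing by at most $C/[1+(\Gamma/H)\ln(1+t)]$, over a range of times that extends beyond $e^{sH/\Gamma}$ for every fixed $s$ as $H$ grows. Suitable IFLG piles attain this bound up to a constant. The empirical law of granular compaction is therefore the worst-case law of the IFLG, and it arises without arrest at any positive amplitude. With random bonds, some piles remain underpacked on every time scale $e^{sH/\Gamma}$.

## I. Introduction

A gently shaken granular pile continues to compact over many decades in time. Knight et al. [2] described their measurements by

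$$\rho_\infty-\rho(t)=\frac{\Delta\rho}{1+B\ln(1+t/\tau)} .\tag{1}$$

Coniglio and Nicodemi [1] reported that simulations of the IFLG [3] and of the Tetris model [4] follow the same law. They also located a "jamming" transition in these models and suggested that it may cause the slow relaxation.

Logarithmic laws have been derived heuristically from adsorption–desorption kinetics [5], from a growing cooperative length [6] and from nonlinear diffusion equations [7]. The role of coarsening was studied in [8]. Simulations without gravity indicate that diffusion in the IFLG stops only at close packing [9]. Absence of arrest has been proved for the Kob–Andersen model, in equilibrium and without gravity [10]. We know of no proof of Eq. (1), even as an inequality, for the models of [1].

Here we prove Eq. (1) as an upper bound for both models, with $B=\Gamma/H$ (Theorem 1), and show that the IFLG attains it (Theorem 2). The mechanism is a rigorous form of the cooperative-length idea of [6]. To bring the density deficit down to $1/\ell$, the pile must repack regions of side $\ell$. This requires about $\ell$ extra holes in the bulk, each costing gravitational energy of order $H$, and so takes a time $\exp(\mathrm{const}\cdot\ell H/\Gamma)$.

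The proofs adapt known tools: path estimates for reversible chains [11], sweeping a box row by row [12], mobile clusters of vacancies [13], and rare frustration patterns [14]. No theorem from these papers is assumed.

## II. Frustrated lattice gases under gravity

The sites are the pairs $(x,y)$ with $x\in\mathbb Z/2W\mathbb Z$, $y=0,1,2,\dots$ and $x+y$ even. The neighbours of $(x,y)$ are $(x\pm1,y\pm1)$. This is the tilted square lattice, with $W$ sites per row. A site either is a *hole* or carries a grain with spin $S=\pm1$. A configuration is *admissible* if all neighbouring grains fit:

- In the IFLG, they fit if $\epsilon_{ij}S_iS_j=1$, where $\epsilon_{ij}=\pm1$ are fixed bonds.
- In Tetris, the spin selects one of the two bond directions. Two grains fit unless both point along the bond joining them.

Each grain attempts a hop to each lower neighbour at rate $1$, a hop to each upper neighbour at rate $e^{-1/\Gamma}$, and a spin flip at rate $1$. (Our $\Gamma$ is half that of Sec. II of [1].) A move is *legal* if the result is admissible. In Tetris, hops keep the spin, and a flip also requires that at most one neighbour be occupied. In the IFLG a hopping grain draws a uniformly random spin, as in [15]. Spin-conserving hops are treated in Sec. III D.

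Removing grains preserves admissibility, and both models have two further properties.

**(P1)** A grain can hop, keeping its spin, to a hole that has no other occupied neighbour. An isolated grain can flip.

**(P2)** If a hole has exactly two occupied neighbours, and they lie in the same row, then one of them can hop into it.

For (P2) in the IFLG, choose the new spin to fit the other grain. In Tetris, each hop is blocked only if both grains point along the bond from the hole to the grain that stays. These two bonds have different directions, so at most one hop is blocked.

The pile has $N=WH$ grains. Throughout,

$$H\le W\le H^2,\qquad 0<\Gamma\le H^{1/5},$$

and $H$ exceeds an absolute constant. The letters $C,c$ denote positive absolute constants that may change from line to line.

Let $N_j(\eta)$ be the number of grains in rows below $j$, and let $J=\lfloor H/4\rfloor$. Much as in [3], we measure the bulk density $\rho=N_J/(WJ)$ near the bottom of the pile. Let $\rho_{\max}$ be its maximum over admissible fillings of these rows; for Tetris $\rho_{\max}=1$. The *deficit* is

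$$\delta(\eta)=\rho_{\max}-\rho(\eta).$$

Since a row holds at most $W$ grains, the $WJ$ highest grains always lie at height at least $3H/4$.

### A. Hamiltonian description

The energy is the sum of the grain heights,

$$E(\eta)=\sum_{j\ge1}\bigl(N-N_j(\eta)\bigr).$$

The rates $q$ satisfy detailed balance for $\pi(\eta)\propto e^{-E(\eta)/\Gamma}$ on admissible $N$-grain configurations. The total jump rate is at most $5N$, legal moves can be reversed, and every legal move has

$$\pi(\eta)q(\eta,\eta')\ge\tfrac12\min\{\pi(\eta),\pi(\eta')\}.\tag{2}$$

Ignoring the constraints gives

$$\sum_\eta e^{-E(\eta)/H}\le \frac{[2W(H+1)]^N}{N!}\le(4e)^N .$$

Since $1/\Gamma-1/H\ge1/(2\Gamma)$, it follows that for every configuration $\zeta$ and every $D\ge0$,

$$\frac{\pi\{E\ge E(\zeta)+D\}}{\pi(\zeta)}\le(4e)^N e^{E(\zeta)/H}e^{-D/2\Gamma}.\tag{3}$$

Detailed balance gives $P_\zeta(\eta_t=\eta)\le\pi(\eta)/\pi(\zeta)$. Hence (3) also bounds $P_\zeta\{E(\eta_t)\ge E(\zeta)+D\}$ at every time $t$.

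## III. The dynamics of compaction

**Theorem 1.** *Consider Tetris, or the IFLG with arbitrary bonds, started from any configuration of mean height $E/N\le H^2$. For $0\le s\le H^{1/5}$ and every $t\ge e^{sH/\Gamma}-1$,*

$$P\Bigl\{\delta(\eta_t)>\frac{C}{1+s}\Bigr\}\le2e^{-N}.$$

Taking $s=(\Gamma/H)\ln(1+t)$ gives Eq. (1) as an upper bound.

### A. Moving one grain through the pile

We first show that any grain can be taken out of the pile while only boundedly many others are displaced at any moment. Given a level $Y$, fix a *shelf*: a set of $\lfloor W/2\rfloor$ sites of row $Y+60$, at least four columns apart.

**Lemma 1.** *Let $\xi$ be admissible, with every grain in a row $\le Y$ or on the shelf. Let $v$ be an occupied site in one of the rows $Y-7H,\dots,Y$. The grain at $v$ can be transferred to any free shelf site, with either spin and no other net change, in at most $CH^2$ legal moves. Every intermediate configuration differs from $\xi$ on at most $C$ sites, all in rows $Y-7H,\dots,Y+60$.*

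Reversing the moves, a shelf grain can be inserted at any site of these rows of the pile, with any spin that fits there.

*Proof.* Take a strip of four adjacent columns containing $v$. Row $j$ of the strip has two sites, and exactly one of them, $z_j$, lies in the two middle columns. The sites $z_j$ form a path, the *spine*. The neighbours of $z_j$ are precisely the strip sites in rows $j\pm1$.

A *cavity* is a block of at least ten rows $i,\dots,j$ of the strip from which the grains of $\xi$ have been removed. It may hold a *store* of at most four grains, on non-adjacent spine sites strictly between rows $i$ and $j$. By (P1), stored grains can slide along the spine and flip, so only their number matters.

Row $i-1$ can be *dug* if its grains and the store number at most four in total. First slide the store to the top of the cavity. If the row holds two grains, one of them hops to $z_i$ by (P2) and continues to $z_{i+2}$ by (P1). The remaining grain, if any, hops to $z_i$ by (P1). Row $j+1$ is dug in the same way. Run backwards, these moves *refill* an end row with its original grains and spins.

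The *depot* consists of the twenty sites $z_{Y+12},z_{Y+14},\dots,z_{Y+50}$, filled from the top. While $j=Y+10$, grains can pass between store and depot.

Start with the empty cavity in rows $Y+1,\dots,Y+10$. Dig downwards, sending the extracted grains to the depot until it is full. From then on use the following rule:

> If the store holds at most two grains, dig the next lower row. Otherwise refill the top row.

The store neither overflows nor runs short. The number of grains of $\xi$ in the rows of the cavity equals the number in depot and store together. Once the depot is full this number lies between 20 and 24, so the cavity keeps at least ten rows. Each step lowers $i$ or $j$, so the row of $v$ is eventually dug.

At that moment, move the highest depot grain through the empty region to the chosen shelf site. We now have a cavity for the target configuration $\xi'$, in which $v$ is empty. If $j<Y+10$, raise the cavity by the mirror-image rule, refilling according to $\xi'$. The depot holds 19 grains during this stage, so the cavity again keeps at least ten rows. Once $j=Y+10$, refill the remaining rows from the bottom, fetching grains from the depot as needed. The result is $\xi'$.

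There are $O(H)$ row operations, each of $O(H)$ moves, and $O(H+W)$ moves to reach the shelf. Only boundedly many grains are out of place at any time. ∎

### B. Repacking a box

Fix an integer $1\le\ell\le H^{1/5}$. A *box* $\Lambda$ consists of $\ell$ adjacent rows and $2\ell$ adjacent columns, so it has $\ell$ sites per row. Let $M(\Lambda)$ be the largest number of grains in an admissible configuration on $\Lambda$ alone.

Let $Y$ be the highest occupied row of $\eta$. Call $\eta$ *settled* if $Y<7H$ and every box $\Lambda$ in rows $\le Y-H/\ell$ holds at least $M(\Lambda)-4\ell$ grains.

**Lemma 2.** *From every unsettled $\eta$ there is a legal path $\gamma_\eta$, of length at most $H^3$, to a configuration $\Phi(\eta)$ with*

$$E(\Phi(\eta))\le E(\eta)-H/2\ell .$$

*Every configuration on $\gamma_\eta$ has energy at most $E(\eta)+C\ell H$. It differs from $\eta$ on at most $C\ell^2$ sites, all within $8H$ consecutive rows.*

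*Proof.* Suppose first that $Y\ge7H$. At most $5N$ sites are occupied or adjacent to a grain. Rows $Y-7H,\dots,Y-H-1$ contain $6N$ sites, so one of them is a hole with no occupied neighbour. Use Lemma 1 to move a top grain to the shelf and then into this hole. The energy falls by at least $H$.

Otherwise, some box $\Lambda$ in rows $\le Y-H/\ell$ holds $n<M(\Lambda)-4\ell$ grains. Let $\sigma$ be an optimal filling of $\Lambda$, and number the rows of the box $1,\dots,\ell$. For every $k$,

$$\#\{\text{grains of }\sigma\text{ below row }k\}\ \ge\ \#\{\text{grains of }\eta\text{ in }\Lambda\text{ below row }k\}-\ell .\tag{4}$$

If this failed, using $\eta$ below row $k$, holes in row $k$ and $\sigma$ above would improve on $\sigma$.

The *rim* of the box consists of its first and last rows and columns, and has at most $4\ell$ sites. Consider the following sequence of removals and insertions. First empty the rim. Then, for $k=1,\dots,\ell$, empty row $k+1$ of the box, if there is one, and insert the non-rim grains of $\sigma$ in row $k$.

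An empty row always separates new grains from old ones, so every stage is admissible. By (4), the count in $\Lambda$ never falls below $n-7\ell$: we lose at most $\ell$ from (4), $2\ell$ from two empty rows and $4\ell$ from the rim. The final count is at least $M(\Lambda)-4\ell>n$. Stop the sequence when the count first reaches $n+1$.

To realize this by legal moves, first put a top grain on the shelf. Then carry out each removal and insertion by Lemma 1, using the shelf as the reservoir. The shelf never holds more than $7\ell+1$ grains, and it becomes empty exactly at the stopping point.

Measure heights from the bottom of $\Lambda$. The grains in $\Lambda$ then contribute between $0$ and $\ell^3$ to the energy. Along the path the energy therefore rises by at most $\ell^3+(7\ell+1)(7H+60)+CH\le C\ell H$. At the end it has fallen by at least $H/\ell-\ell^3\ge H/2\ell$. The remaining claims follow from Lemma 1, which was used $O(\ell^2)$ times. ∎

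Let $E_{\min}$ be the least energy of $N$ grains.

**Lemma 3.** *(a) If $\eta$ is settled, then $E(\eta)-E_{\min}\le CNH/\ell$.*

*(b) For every $\eta$,*

$$\delta(\eta)\le C\,\frac{E(\eta)-E_{\min}}{NH}+\frac CH .$$

*Proof.* (a) Let $\zeta$ be a ground state. For $j\le Y-H/\ell$, tile the rows below $j$ with at most $Wj/\ell^2$ boxes, leaving at most $\ell W+\ell j$ sites uncovered. Then

$$N_j(\zeta)-N_j(\eta)\le 4Wj/\ell+\ell W+\ell j\le CN/\ell .$$

For larger $j$, the difference is at most $N-N_j(\eta)\le W(H/\ell+1)$, and it is non-positive for $j>Y$. Summing over $j\le Y<7H$ proves (a).

(b) Put $k=WJ\delta(\eta)$. We may assume $k>W$. Replace the rows below $J$ by an optimal filling $\sigma$, and empty row $J$. Restore the total to $N$ by deleting the highest grains. Their number lies between $k-W$ and $WJ$.

Measure heights from row $J$. Each deletion saves at least $H/2$. The rows below $J$ contribute $-\sum_{j\le J}N_j$, and the exchange argument for (4) gives $N_j(\sigma)\ge N_j(\eta)-W$. Hence

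$$E(\eta)-E_{\min}\ge(k-W)H/2-WJ,$$

which gives (b). ∎

### C. The logarithmic bound

*Proof of Theorem 1.* Erase any loops from the paths $\gamma_\eta$. If $\gamma_\eta$ visits $\zeta$, then $\eta$ is obtained from $\zeta$ by relocating and reorienting at most $C\ell^2$ grains, each by at most $8H$ rows. Each configuration therefore lies on at most

$$m=\exp(C\ell^2\ln H)$$

paths. Since $H/(\ell\Gamma)\ge H^{3/5}$, we have $m\,e^{-H/2\ell\Gamma}\le1/4$.

Let $f\in L^2(\pi)$ vanish on the settled configurations. Write $\mathcal D(f)$ for its Dirichlet form, the sum of $\pi(\eta)q(\eta,\eta')[f(\eta)-f(\eta')]^2$ over unordered legal moves. With sums over unsettled $\eta$, the triangle inequality gives

$$\|f\|\le\Bigl[\sum\pi(\eta)f(\Phi\eta)^2\Bigr]^{1/2}+\Bigl[\sum\pi(\eta)\bigl(f(\eta)-f(\Phi\eta)\bigr)^2\Bigr]^{1/2}.$$

We have $\pi(\eta)\le e^{-H/2\ell\Gamma}\pi(\Phi\eta)$, and $\Phi$ is at most $m$-to-one. So the first term is at most $\|f\|/2$.

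For the second term, apply Cauchy–Schwarz along $\gamma_\eta$, then (2) and Lemma 2. Its square is at most $2H^3m\,e^{C\ell H/\Gamma}\mathcal D(f)$. Thus, for an absolute constant $C_1$,

$$\|f\|^2\le e^{C_1\ell H/\Gamma}\,\mathcal D(f).\tag{5}$$

Let $\tau_*$ be the first time the pile is settled. By (5), the semigroup killed at $\tau_*$ has $L^2(\pi)$ norm at most $\exp(-te^{-C_1\ell H/\Gamma})$. At time $T=e^{(C_1+1)\ell H/\Gamma}$, this gives

$$P_{\eta_0}(\tau_*>T)\le\pi(\eta_0)^{-1/2}\exp\bigl(-e^{\ell H/\Gamma}\bigr)\le e^{-N}.$$

Here we used $\pi(\eta_0)^{-1}\le(4e)^Ne^{NH^2/\Gamma}$ and $H/\Gamma\ge H^{4/5}$.

Now fix $t\ge T$ and restart the process at $\tau_*$, when $E\le7NH$. By (3) with $D=NH/\ell$, the probability that $E(\eta_t)$ exceeds $E(\eta_{\tau_*})+NH/\ell$ is at most $e^{-N}$. Lemma 3 then gives $\delta(\eta_t)\le C/\ell$, except with probability $2e^{-N}$.

Choose $\ell=\lfloor s/(C_1+2)\rfloor$. If $\ell\ge1$, then $e^{sH/\Gamma}-1\ge T$ and $1+s\le C\ell$, which proves the theorem. If $\ell=0$, it follows from $\delta\le1$. ∎

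Filling alternate rows shows that $E_{\min}\le NH$. Equation (3) with $D=10\Gamma N$, together with Lemma 3(b), then shows that the equilibrium density $\rho_\infty$ is within $C(1+\Gamma)/H$ of $\rho_{\max}$. This is negligible compared with $1/(1+s)$, so $\rho_\infty$ may replace $\rho_{\max}$ in Theorem 1.

### D. Hops that conserve the spin

If IFLG hops keep the spin, Theorem 1 cannot hold for all bonds. Take all bonds negative, and stack pairs of full rows separated by single empty rows. No move is then legal, although the deficit is about $1/3$. Random bonds remove this obstruction.

**Proposition 1.** *Let IFLG hops keep the spin, and let the bonds be independent fair signs. With probability $1-O(H^{-2})$ over the bonds, Theorem 1 holds for $C\ln^2H\le s\le H^{1/5}$, with $3e^{-N}$ in place of $2e^{-N}$.*

*Proof.* Property (P2) still holds at a hole whose two relevant bonds have opposite signs. Call such a site a *gate*, and put $w=\lceil10\log_2H\rceil$. By a union bound, with the stated probability every $w$ consecutive sites of every row below $H^6$ contain an upward gate and a downward gate.

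In Lemma 1, use a strip of $2w+2$ columns. Each row then has $w$ inner sites, whose neighbours all lie in the strip. To dig a full row, release one grain through a gate. Once a row has a hole, its grains can be released successively by (P1), each through an inner site with just one occupied neighbour. Each grain is walked across the cavity to the spine.

Allow $2w+2$ stored grains, and dig when the store holds at most $w+1$. A minimum cavity of $Cw$ rows, a depot of $Cw^2$ grains and a shelf at height $Y+Cw^2$ then suffice. Lemma 1 holds with $Cw^2$ in place of $C$. Consequently Lemma 2 holds for $\ell\ge w^2$ whenever $E(\eta)\le2NH^2$, a condition that keeps the paths below row $H^6$.

Finally, also kill the process when $E>2NH^2$. By (3), the probability that this happens before time $T$ is at most

$$5NT(4e)^Ne^{NH}e^{-(NH^2-1)/2\Gamma}\le e^{-N}.$$

The rest of the proof is unchanged. ∎

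## IV. Glassy behaviour of the IFLG

We now show that frustration can make compaction as slow as Theorem 1 permits. Everything up to the end of the proof of Theorem 2 holds for either hopping rule.

**Theorem 2.** *(a) For each $0\le s\le H^{1/5}$ there are IFLG bonds and an initial configuration of mean height at most $4H$ such that, with probability at least $1-e^{-H/\Gamma}$,*

$$\delta(\eta_t)\ge\frac{c}{1+s}\qquad\text{for all }t\le e^{sH/\Gamma}.$$

*(b) Let the bonds be independent fair signs, and let $0\le s\le c\sqrt{\ln H}$. With probability tending to one over the bonds as $H\to\infty$, there is such an initial configuration with the lower bound $e^{-C(1+s)^2}$.*

### A. Traps made by frustration

A *seam* is a set $I$ of consecutive sites in one row or column. For a horizontal seam, the two bonds going left from each of its sites are negative. For a vertical seam, the two bonds going down are negative. The *zone* of a seam is the set of sites within distance 3 of it in the maximum norm. In our construction the zones are disjoint and all other bonds are positive.

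**Lemma 4.** *Suppose an admissible configuration has $h$ holes in the zone of $I$, of which $h'$ are at distance at least 2 from the line containing $I$. Then $h\ge|I|+h'/2$.*

*Proof.* Each site of $I$ lies on two elementary four-site loops, one on each side of the seam, that contain exactly one negative bond. Each of these $2|I|$ loops must contain a hole. A site lies on at most two of the loops, and on at most one if it is at distance at least 2 from the line. Hence $2|I|\le2h-h'$. ∎

Centre the coordinates at a lattice site. *Layer* $r\ge1$ consists of the $4r$ sites with $\max(|x|,|y|)=r$. Bonds join only consecutive layers.

A *trap of size $\ell$* is the square $G$ of sites up to layer $16\ell+4$, with bonds given by the following seams.

- For $k=1,\dots,\ell$, let $r_k=8\ell+8k$. On each side of layer $r_k$, the sites at distance at least 8 from both corners form a seam. This leaves 28 non-seam sites in the layer.
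- The sites $(x,0)$ with $-8\ell\le x\le6\ell$ form a central seam.

The trap is partitioned into its *core* $A_0$, the sites up to layer $8\ell+4$, and the annuli $A_k$, made of layers $r_k-3,\dots,r_k+4$. Each zone lies in one of these sets.

The *excess* of a region is its number of holes minus its number of seam sites. Let $X_k$ be the excess of $A_k$. By Lemma 4, $X_k\ge0$. More precisely, each hole outside the zones contributes at least $1$ to this lower bound, and each hole of the type counted by $h'$ contributes at least $1/2$.

Let $U$ and $V$ be the parts of the core with $y\ge5$ and $y\le-5$. They avoid all zones. The sites in two adjacent rows, or two adjacent columns, form a *zigzag* path. The block $U$ contains $4\ell$ disjoint horizontal zigzags and more than $4\ell$ disjoint vertical ones, and each horizontal zigzag meets each vertical one.

If $U$ has at most $3\ell$ holes, there are therefore full zigzags in both directions, and they all carry the same spin. Call it the sign of $U$, and define the sign of $V$ likewise. The trap is *misaligned* if $U$ and $V$ each have at most $3\ell$ holes and their signs are opposite.

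Columns $6\ell+5,\dots,8\ell+4$ contain $\ell$ disjoint vertical zigzags that cross the core and avoid all zones. In a misaligned trap, each of them joins opposite spins through positive bonds, so it contains a hole. Thus

$$\text{a misaligned trap has }X_0\ge\ell.\tag{6}$$

Take $\ell\ge3$. A single move adds at most one hole to a block and touches at most two of its horizontal zigzags, so it cannot reverse the block's sign. A misaligned trap can therefore cease to be misaligned only from a configuration in which $U$ or V has exactly $3\ell$ holes. In such a configuration,

$$X_0\ge3\ell .\tag{7}$$

The annuli shield the core from the rest of the pile, as the next lemma shows. Write $|\eta|$ for the number of grains.

**Lemma 5.** *For every admissible $\eta$ there are admissible $\eta^+$ and $\eta^-$, equal to $\eta$ outside $G$, such that the trap is misaligned in $\eta^-$ and*

$$|\eta^+|\ge|\eta|+X_0-400,\qquad|\eta^-|\ge|\eta|+X_0-\ell-400 .$$

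*Proof.* For $r\ge r_1$, define the *plus pattern* up to layer $r$ as follows. Empty layer $r$, layer $r_1$ and all seams, and fill the other sites inside layer $r$ with spin $+$.

For the *minus pattern*, also empty row 0 inside layer $r_1$, which costs $\ell+6$ grains. Then reverse the spins that lie inside layer $r_1$ and below row 0. Both patterns are admissible whatever lies outside layer $r$, and the minus pattern is misaligned. It suffices to prove the count for the plus pattern with 380 in place of 400.

Suppose that $X_k\ge80$ for all $k\ge1$. Take $r=16\ell+4$. The excess of $G$ was at least $X_0+80\ell$ and becomes $64\ell+44$, which proves the claim.

Otherwise choose $k\ge1$ with $X_k<80$, and take $r=r_k$. By Lemma 4, layers $r+2$, $r+3$ and $r+4$ together contain at most $2X_k<160$ holes. After inserting the pattern, fill every non-corner hole of layer $r+1$ for which some spin fits. These insertions do not interact.

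A hole that cannot be filled has two outer neighbours with opposite spins. Their other common neighbour, in layer $r+3$, must then be a hole, and distinct unfilled holes give distinct such sites. So at most $160+4$ holes remain in layer $r+1$.

The excess of $A_0\cup\dots\cup A_k$ was at least $X_0$. It is now at most $56+160+164=380$, and nothing else has changed. ∎

### B. The lifetime of the traps

**Proposition 2.** *Suppose the rows below $J$ contain $n\ge1$ disjoint traps of size $\ell$, where $800\le\ell\le10H^{1/5}$. The other bonds are arbitrary. There is an initial configuration of mean height at most $4H$ from which, with probability at least $1-e^{-H/\Gamma}$,*

$$\delta(\eta_t)\ge2n\ell/N\qquad\text{for all }t\le e^{\ell H/5\Gamma}.$$

*Proof.* Let $\mathcal A$ be the set of $N$-grain configurations in which all $n$ traps are misaligned. For $\eta\in\mathcal A$, apply $\eta\mapsto\eta^+$ in each trap. By (6), this adds at least $n\ell/2$ grains below row $J$. Hence $\delta\ge2n\ell/N$ throughout $\mathcal A$.

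Let $\partial\mathcal A\subset\mathcal A$ be the set of configurations from which one move can leave $\mathcal A$. For $\eta\in\partial\mathcal A$, some trap satisfies (7). Applying $\eta\mapsto\eta^-$ there adds $k\ge2\ell-400\ge\ell$ grains, and $k\le|G|\le WJ$. Delete the $k$ highest grains, whose heights $y_1,\dots,y_k$ are at least $3H/4$. The result $\Psi(\eta)$ lies in $\mathcal A$.

Measuring heights from the bottom of that trap, we find

$$E(\eta)-E(\Psi(\eta))\ge\sum_{i=1}^k(y_i-H/4)-C\ell^3 .$$

One recovers $\eta$ from $\Psi(\eta)$ by specifying the trap, its former contents and the deleted grains. Summing over the site and spin of one deleted grain gives the factor

$$\theta=2W\sum_{y\ge3H/4}e^{-(y-H/4)/\Gamma}\le e^{-H/3\Gamma}.$$

Therefore

$$\frac{\pi(\partial\mathcal A)}{\pi(\mathcal A)}\le n\,3^{|G|}e^{C\ell^3/\Gamma}\sum_{k\ge\ell}\theta^k\le e^{-\ell H/4\Gamma},$$

because $\ell^2$, $\ell\Gamma$ and $\Gamma\ln H$ are all $o(H)$.

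Start the process from $\pi(\cdot\,|\mathcal A)$. Until it leaves $\mathcal A$, it agrees with the process in which exits are suppressed, and for that process $\pi(\cdot\,|\mathcal A)$ is stationary. The probability of an exit by time $e^{\ell H/5\Gamma}$ is thus at most

$$5Ne^{\ell H/5\Gamma}e^{-\ell H/4\Gamma}\le\tfrac12e^{-H/\Gamma}.$$

It remains to choose a single starting point. The set $\mathcal A$ contains a configuration $\zeta$ with $E(\zeta)\le3NH$: put the minus pattern up to the outer layer of each trap, and place the other grains on alternate rows from row $J$ upwards. By (3) with $D=NH$, we have $\pi(E\le4NH\,|\mathcal A)\ge1/2$. Some configuration of mean height at most $4H$ therefore has exit probability at most $e^{-H/\Gamma}$. ∎

*Proof of Theorem 2.* Take $\ell=800+\lceil5s\rceil$. The rows below $J$ contain $n_0\ge cN/\ell^2$ disjoint square cells of side $32\ell+10$, each large enough for a trap.

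For (a), put a trap in every cell. Proposition 2 gives $\delta\ge c/\ell$, as required.

For (b), the cells carry traps independently, each with probability $p\ge2^{-C\ell^2}$. In the stated range of $s$ we have $n_0p\to\infty$. By Chebyshev's inequality, there are at least $n_0p/2$ traps with probability tending to one. Proposition 2 then gives $\delta\ge cp/\ell\ge e^{-C(1+s)^2}$. ∎

### C. The "jamming" line

Return to the dynamics of Sec. II. Let $t_*(d)$ be the least time after which $P\{\delta(\eta_t)\le d\}\ge1/2$ for all IFLG bonds and all initial piles of mean height at most $4H$. Theorems 1 and 2(a), with $s$ of order $1/d$, give

$$c\,\frac{H}{\Gamma d}\le\ln t_*(d)\le C\,\frac{H}{\Gamma d},\qquad CH^{-1/5}\le d\le c .\tag{8}$$

This is a Vogel–Fulcher law in the density, with its singularity at close packing. In the amplitude it is an Arrhenius law.

For an observation time $t$, worst-case compaction to accuracy $d$ sets in at an amplitude of order $H/(d\ln t)$. This is a constant-amplitude counterpart of the line $\Gamma_g$ of [1], which depends logarithmically on the cooling rate. It tends to zero as the observation time grows.

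## V. Conclusions

The inverse-logarithmic law fitted in [1] is a rigorous upper bound on the density deficit in both frustrated lattice gases, for every positive amplitude in the range considered. For the IFLG it is optimal up to a constant, and the worst-case coefficient $B$ is of order $\Gamma/H$. The law comes from energy barriers that grow with the size of the rearranging region, and needs no jamming transition at $\Gamma>0$.

The results concern two dimensions and continuous shaking, rather than sequences of taps. The matching lower bound is a worst-case statement, in which the bonds and the initial pile depend on $s$. For random bonds there remains a gap between $e^{-C(1+s)^2}$ and $C/(1+s)$. We have not proved a lower bound for randomly poured piles, nor determined whether Tetris attains the bound of Theorem 1.

## References

1. A. Coniglio and M. Nicodemi, *The jamming transition of granular media*, cond-mat/0001362.
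2. J. B. Knight, C. G. Fandrich, C. N. Lau, H. M. Jaeger and S. R. Nagel, Phys. Rev. E **51**, 3957 (1995).
3. M. Nicodemi, A. Coniglio and H. J. Herrmann, *A model for the compaction of granular media*, cond-mat/9606097.
4. E. Caglioti, V. Loreto, H. J. Herrmann and M. Nicodemi, *A "Tetris"-like model for the compaction of dry granular media*, cond-mat/9705195.
5. E. Ben-Naim, J. B. Knight and E. R. Nowak, *Slow relaxation in granular compaction*, cond-mat/9603150.
6. E. Caglioti, A. Coniglio, H. J. Herrmann, V. Loreto and M. Nicodemi, *Cooperative length approach for granular media*, Physica A **265**, 311 (1999).
7. J. J. Arenzon, Y. Levin and M. Sellitto, *Slow dynamics under gravity: a nonlinear diffusion model*, cond-mat/0301454.
8. A. Baldassarri, S. Krishnamurthy, V. Loreto and S. Roux, *Coarsening and slow-dynamics in granular compaction*, cond-mat/0110026.
9. A. de Candia and A. Coniglio, *Spin and density overlaps in the frustrated Ising lattice gas*, cond-mat/0111111.
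10. C. Toninelli and G. Biroli, cond-mat/0402314; O. Blondel and C. Toninelli, arXiv:1701.07663.
11. R. Holley and D. Stroock, Commun. Math. Phys. **115**, 553 (1988); M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).
12. R. H. Schonmann, Commun. Math. Phys. **161**, 1 (1994).
13. L. Bertini and C. Toninelli, *Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle*, cond-mat/0304694.
14. A. Gandolfi, C. M. Newman and D. L. Stein, *Zero-temperature dynamics of ±J spin glasses and related models*, cond-mat/0010296.
15. A. Fierro, A. de Candia and A. Coniglio, *Glass transition in the quenched and annealed version of the frustrated lattice gas model*, cond-mat/0009173.
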